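\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\vp}{\varphi}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Cz}{\mathbb{C}}
\newcommand{\Nz}{\mathbb{N}}
\newcommand{\Zz}{\mathbb{Z}}
\newcommand{\Tz}{\mathbb{T}}
\newcommand{\Af}{\mathfrak{A}[\varphi]}
\newcommand{\Afp}{\mathfrak{A}[\varphi/\psi]}
\newcommand{\lori}{\longrightarrow}

\begin{document}

\title[A short proof of the Cuntz--Vershik theorems]{A short proof of the
Cuntz--Vershik theorems on endomorphisms and polymorphisms of compact
abelian groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}\noindent
Cuntz and Vershik attached a C*-algebra to an exact endomorphism, and to a
rational polymorphism, of a compact abelian group. They showed that it is
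simple and nuclear, that it is purely infinite or has a unique trace, and
that its $K$-groups satisfy a six-term exact sequence. We give a short
proof of these results. Simplicity and pure infiniteness come from one
explicit sequence of projections which, in the limit, compresses every
element of the algebra to a scalar. Uniqueness of the trace comes from
Bessel's inequality.
\end{abstract}
\maketitle

\section{Introduction}

Consider a compact abelian group $H$ with countable dual $G$. A surjective
endomorphism of $H$ with finite kernel is dual to an injective endomorphism
$\vp$ of $G$ with finite cokernel, and it acts on $L^2H\cong\ell^2G$ by an
isometry $s$. Cuntz and Vershik \cite{CV} proved that, for exact $\vp$, the
C*-algebra $\Af$ generated by $s$ and $C(H)$ is simple, nuclear and purely
infinite, and is determined by three relations. They wrote it as a crossed
product by $\Nz$ and obtained from this an exact sequence for its
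$K$-theory. They also treated the algebra $\Afp$ of a rational
polymorphism, where $s$ is only a partial isometry. This algebra is purely
infinite if the cokernels of $\vp$ and $\psi$ have different orders, and
has a unique trace otherwise. In the present note we prove these results
(\cite[Theorems 2.6, 3.1, 7.11 and 8.2]{CV} and the uniqueness of the trace
in \cite[Corollary 7.13]{CV}) from the defining relations.

For an endomorphism the argument rests on a single formula. Let $u_g$,
$g\in G$, be the characters of $H$, fix $a\notin\vp G$, and put
$w_n=s^nu_as$. These are isometries, and there is a state $\omega$ such
that
\begin{equation}\label{intro}
w_n^*\,x\,w_n\lori\omega(x)1\qquad\text{in norm, for every }x\in\Af .
\end{equation}
This takes a few lines to check on monomials. Each non-zero positive
element has a conjugate $x$ with $\omega(x)>0$, and then $w_n^*xw_n$ is
invertible for large $n$. So $\Af$ is simple and purely infinite.

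There are several earlier approaches. Hirshberg \cite{Hi} proved simplicity
of $\Af$, in a setting that includes non-abelian groups. For dilation
matrices, Exel, an Huef and Raeburn \cite{EHR} obtained pure infiniteness
and the $K$-theory from the theory of Cuntz--Pimsner algebras. The proof in
\cite{CV} follows \cite{CL}. It identifies the spectrum of a commutative
subalgebra with a completion $K$ of $G$, analyzes the crossed product
$C(K)\rtimes G$, and composes two conditional expectations. It then
approximates a given element by a finite sum and searches for a clopen
subset of $K$ which is displaced by all the off-diagonal terms and on which
the diagonal term attains its norm. Stammeier \cite{St} extended this
method to commuting families of endomorphisms, Vieira \cite{Vi} allowed
infinite cokernels, and Bruce and Li \cite{BL} developed a general groupoid
model. See \cite{C3} for a survey.

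The sequence in (\ref{intro}) does not depend on $x$, so there is nothing
to search for. We also have no use for the space $K$, the crossed product
$C(K)\rtimes G$ and its simplicity, the second expectation, or any
criterion involving topological freeness. Two ideas are borrowed. Averaging
over the gauge action and then compressing by an aperiodic word goes back
to Cuntz's proof for $\mathcal O_n$ \cite{C1}, and (\ref{intro}) is an
explicit instance of the excision of states of Akemann, Anderson and
Pedersen \cite{AAP}. The results of these papers on simplicity and excision
are not used.

Section \ref{end} treats endomorphisms. In section \ref{poly} we turn to
polymorphisms, for which we know of no proof other than the one in
\cite{CV}. The same compression works there, with projections in place of
the $w_n$. Pure infiniteness becomes a matter of counting cosets.
Uniqueness of the trace follows from a variant of the argument by which
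Murray and von Neumann showed that a group with infinite conjugacy classes
generates a factor. We also write down an isometry which makes $\Afp$
itself, and not just a corner of it, a crossed product by $\Nz$.

In section \ref{Kth} we compute the $K$-theory. Here we keep the plan of
\cite{CV}, but one computation now covers both cases. Beyond elementary
C*-algebra theory, the only outside result we need is the
Pimsner--Voiculescu sequence together with the standard dilation of an
endomorphism to an automorphism. This is stated in the proof of Lemma
\ref{cross}, and it plays no role in the proof of simplicity or pure
infiniteness.

\section{The algebra associated with an endomorphism}\label{end}

Throughout, $G\neq\{0\}$ is a countable abelian group, $H=\hat G$, and
$(\xi_g)$ is the standard basis of $\ell^2G$. Endomorphisms $\theta$ of $G$
are assumed to be injective, with $N(\theta)=|G/\theta G|$ finite. The
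index $N$ is multiplicative. We call $\theta$ \emph{exact} if
$\bigcap_n\theta^nG=\{0\}$; this forces $N(\theta)>1$. Recall that a unital
C*-algebra other than $\Cz$ is simple and purely infinite if and only if
for every non-zero $x\geq0$ there is $y$ with $y^*xy=1$.

We begin with two standard lemmas that will serve for polymorphisms as
well. Let $A$ be a unital C*-algebra containing a unitary representation
$(u_g)$ of $G$. The \emph{translates} of a projection $q\in A$ are the
projections $u_gqu_g^*$. We say that $q$ is a \emph{tile} for a subgroup
$\Gamma$ of finite index if $q$ commutes with $u_g$ for $g\in\Gamma$ and
$\sum_{g\in G/\Gamma}u_gqu_g^*=1$. The summands are then orthogonal, so
\begin{equation}\label{orth}
qu_gq=0\qquad(g\notin\Gamma).
\end{equation}
If $q'\leq q$ is a tile for $\Gamma'\subset\Gamma$, then the translates of
$q'$ by elements of $\Gamma$ lie under $q$, and the others are orthogonal
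to $q$. Hence
\begin{equation}\label{refine}
q=\sum_{g\in\Gamma/\Gamma'}u_gq'u_g^* .
\end{equation}

\begin{lemma}[{cf. \cite[Section 3]{CV}}]\label{core}
Let $1=q_0\geq q_1\geq\cdots$, where $q_n\in A$ is a tile for $\theta^nG$.
Let $\pi$ be a representation of $A$ on $\ell^2G$ with
$\pi(u_g)\xi_h=\xi_{g+h}$ and $\pi(q_n)\xi_0=\xi_0$. Then the spaces
$$B_n=\overline{\rm span}\,\{u_gq_nu_h:g,h\in G\}$$
form an increasing sequence of C*-algebras, and
$B_n\cong M_{N(\theta)^n}(C^*G)$ with upper left corner
$\kappa_n:C^*G\to B_n$, $u_g\mapsto u_{\theta^ng}q_n$. The algebra
$B=\overline{\bigcup_n B_n}$ is nuclear, and $\pi$ is faithful on $B$.
\end{lemma}

\begin{proof}
We have $B_n\subset B_{n+1}$ by (\ref{refine}). Let $R\ni0$ be a set of
representatives for $G/\theta^nG$. By (\ref{orth}),
$$(a_{rr'})\longmapsto\sum_{r,r'\in R}u_r\,\kappa_n(a_{rr'})\,u_{r'}^*$$
is a $*$-homomorphism from $M_R(C^*G)$ onto $B_n$. The restriction of
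$\pi\kappa_n$ to $\ell^2(\theta^nG)$ is the regular representation of
$C^*G=C(H)$, which is faithful. So our homomorphism stays injective after
composition with $\pi$. Thus $\pi$ is isometric on each $B_n$, hence on
$B$, and $B$ is an inductive limit of nuclear algebras.
\end{proof}

Given an action of $\Tz$ on $A$, an element has \emph{degree} $k$ if each
$\lambda\in\Tz$ multiplies it by $\lambda^k$. Averaging over $\Tz$ is a
faithful conditional expectation onto the fixed point algebra. We always
denote it by $E$.

\begin{lemma}[{cf. \cite{C1,Pa}}]\label{cross}
Let $\Tz$ act on a separable unital C*-algebra $A$ with fixed point algebra
$B$. Let $t$ be an isometry of degree $1$ such that $tt^*$ is full in $B$,
and put $\gamma(b)=tbt^*$. Then $A\cong B\rtimes_\gamma\Nz$, the universal
unital C*-algebra generated by $B$ and an isometry $T$ with
$TbT^*=\gamma(b)$. Moreover $A$ is nuclear if $B$ is, and there is a cyclic
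exact sequence
\begin{equation}\label{PV}
\cdots\lori K_iB\stackrel{1-\gamma_*}{\lori}K_iB\lori K_iA\lori
K_{i-1}B\lori\cdots
\end{equation}
\end{lemma}

\begin{proof}
An element $x$ of degree $k\geq0$ equals $(xt^{*k})t^k\in Bt^k$, so the
natural map $B\rtimes_\gamma\Nz\to A$ is onto. It is equivariant if we give
$T$ degree $1$ and $B$ degree $0$. The crossed product is the closed span
of the elements $T^{*m}bT^n$, and
$$T^*bT=T^*\gamma(1)b\gamma(1)T=T^*\gamma(t^*bt)T=t^*bt\in B .$$
So its fixed point algebra is $B$, on which the map is injective. Since
averaging is faithful, the map is injective.

Now $\gamma$ is an isomorphism of $B$ onto a full corner of $B$. For such
an endomorphism it is well known that $B$ is a full corner in
$B^\infty=\varinjlim(B,\gamma)$, that $\gamma$ extends to an automorphism
of $B^\infty$, and that $B\rtimes_\gamma\Nz$ is a full corner in
$B^\infty\rtimes\Zz$; see \cite{C2} and \cite[Section 2]{Ro}. This gives
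nuclearity, and (\ref{PV}) is the Pimsner--Voiculescu sequence \cite{PV}
for $B^\infty\rtimes\Zz$.
\end{proof}

\begin{definition}[\cite{CV}]
For an exact endomorphism $\vp$ of $G$, let $\Af$ be the universal
C*-algebra generated by an isometry $s$ and a unitary representation
$(u_g)$ of $G$ subject to
$$su_g=u_{\vp g}s,\qquad\sum_{g\in G/\vp G}u_gss^*u_g^*=1 .$$
\end{definition}

The formulas $\pi(u_g)\xi_h=\xi_{g+h}$ and $\pi(s)\xi_h=\xi_{\vp h}$ define
a representation $\pi$ of $\Af$ on $\ell^2G$. The circle acts on $\Af$ so
that $s$ has degree $1$ and the $u_g$ have degree $0$.

Substituting the second relation repeatedly into itself, we see that
$q_n=s^ns^{*n}$ is a tile for $\vp^nG$. Hence
\begin{equation}\label{red}
s^{*n}u_gs^n=\begin{cases}u_h&\text{if }g=\vp^nh,\\
0&\text{if }g\notin\vp^nG.\end{cases}
\end{equation}
In a word in the generators and their adjoints we can therefore remove all
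subwords $s^*u_gs$ and then move the unitaries to the two ends. So $\Af$ is
the closed span of the monomials $u_gs^ks^{*l}u_h$. It follows that the
fixed point algebra is the algebra $B$ of Lemma \ref{core} for
$\theta=\vp$. This is the algebra called $B_\vp$ in \cite{CV}.

Define a state on $\Af$ by
$$\omega(x)=\langle\pi(E(x))\xi_0,\xi_0\rangle .$$
If $x\geq0$ is non-zero, then so is $\pi(E(x))$, because $E$ and $\pi|_B$
are faithful. A non-zero positive operator has a non-zero diagonal entry.
Therefore
\begin{equation}\label{pos}
0\neq x\geq0\quad\Longrightarrow\quad\omega(u_g^*xu_g)>0\ \text{ for some }
g\in G .
\end{equation}

\begin{lemma}\label{exc}
Let $a\in G\setminus\vp G$ and $w_n=s^nu_as$. Then
$w_n^*xw_n\to\omega(x)1$ in norm for every $x\in\Af$.
\end{lemma}

\begin{proof}
Since the $w_n$ are isometries, it suffices to consider
$x=u_gs^ks^{*l}u_h$. By (\ref{red}), $xs^l$ is either $0$ or of the form
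$u_fs^k$. Note that $\pi(x)\xi_0=\pi(xs^l)\xi_0$. In the first case,
therefore, $\omega(x)=0$, and $xw_n=0$ for $n\geq l$. In the second case
$\omega(x)=\delta_{k,l}\delta_{f,0}$ and
$$s^{*n}xs^n=s^{*n}u_fs^{n-l+k}\qquad(n\geq l).$$
If $f\neq0$, this vanishes as soon as $f\notin\vp^{n-l}G$, which holds for
large $n$ by exactness. If $f=0$ and $k=l$, it equals $1$. If $f=0$ and
$k\neq l$, it is a positive power of $s$ or of $s^*$. Compression by $u_as$
annihilates such a power, because $s^*u_as=0$.
\end{proof}

\begin{theorem}\label{main}
The algebra $\Af$ is simple, purely infinite and nuclear, and it is
isomorphic to $B\rtimes_\gamma\Nz$, where $\gamma(b)=sbs^*$.
\end{theorem}

\begin{proof}
Let $0\neq x\geq0$ and choose $g$ as in (\ref{pos}). By Lemma \ref{exc},
$z=w_n^*u_g^*xu_gw_n$ is invertible for large $n$, and $y=u_gw_nz^{-1/2}$
satisfies $y^*xy=1$. Also $\Af\neq\Cz$, since $\pi(s)$ is not unitary. The
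other assertions follow from Lemma \ref{cross} with $t=s$. The projection
$ss^*$ is full in $B$ because it is a tile.
\end{proof}

\begin{corollary}
The representation $\pi$ is faithful. By Fourier transform, $\Af$ is thus
isomorphic to the C*-algebra on $L^2H$ generated by $C(H)$ and the isometry
induced by $\hat\vp$.\qed
\end{corollary}

\section{The algebra associated with a rational polymorphism}\label{poly}

Let now $\vp$ and $\psi$ be commuting endomorphisms of $G$ which are
\emph{independent}, that is, $\vp G+\psi G=G$. We assume that
$\theta=\vp\psi$ is exact. This is weaker than the hypothesis of \cite{CV}
that both $\vp$ and $\psi$ be exact, and it allows $\psi=\id$.

Substituting $G=\vp G+\psi G$ into itself gives $\vp^mG+\psi^nG=G$ for all
$m,n$. So $\psi$ induces an automorphism of the finite group $G/\vp^mG$,
and likewise with $\vp$ and $\psi$ interchanged. Moreover the natural map
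\begin{equation}\label{crt}
G/\vp^m\psi^nG\lori G/\vp^mG\times G/\psi^nG
\end{equation}
is onto, hence bijective, as both sides have the same order.

\begin{definition}[\cite{CV}]
Let $\Afp$ be the universal C*-algebra generated by a unitary
representation $(u_g)$ of $G$ and an element $s$, all of whose powers are
partial isometries, subject to
$$su_{\psi g}=u_{\vp g}s,\qquad
\sum_{g\in G/\vp G}u_gss^*u_g^*=1=\sum_{g\in G/\psi G}u_gs^*su_g^* .$$
\end{definition}

For $\psi=\id$ this is $\Af$. The definition is symmetric under the
exchange of $(\vp,\psi,s)$ with $(\psi,\vp,s^*)$. We may and do assume that
$$c:=N(\vp)\ \geq\ d:=N(\psi).$$
Then $c>1$. We represent $\Afp$ on $\ell^2G$ by letting $\pi(u_g)$ be the
translation by $g$, and putting $\pi(s)\xi_{\psi h}=\xi_{\vp h}$ and
$\pi(s)\xi_h=0$ for $h\notin\psi G$. Up to Fourier transform and passage to
the adjoint, $\pi(s)$ is the Markov operator of the polymorphism
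$\vp/\psi$. The circle acts as before, with $s$ of degree $1$. We write
$$e_m=s^ms^{*m},\qquad f_n=s^{*n}s^n,\qquad e_{m,n}=e_mf_n,\qquad
q_n=e_{n,n}.$$
Both $(e_m)$ and $(f_n)$ are decreasing sequences of projections.

\begin{lemma}[{cf. \cite{HW} and \cite[Lemma 7.3]{CV}}]\label{tile}
The projections $e_m$ and $f_n$ commute, $e_{m,n}$ is a tile for
$\vp^m\psi^nG$, and
\begin{equation}\label{shift}
s\,e_{m,n+1}=e_{m+1,n}\,s .
\end{equation}
\end{lemma}

\begin{proof}
As $s^{n+m}$ is a partial isometry, $s^ne_mf_ns^m=s^ns^m$. Multiplying by
$s^{*n}$ on the left and $s^{*m}$ on the right shows that the contraction
$f_ne_m$ is idempotent. So it is self-adjoint, and $e_m$ commutes with
$f_n$. Now (\ref{shift}) follows from
$$se_m=sf_1e_m=se_mf_1=e_{m+1}s,\qquad sf_{n+1}=e_1f_ns=f_ne_1s=f_ns .$$

Since $s^mu_{\psi^mg}=u_{\vp^mg}s^m$, the projection $e_m$ commutes with
$u_{\vp^mg}$. Suppose that $e_m$ is a tile for $\vp^mG$. As $\psi$ permutes
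$G/\vp^mG$, we have $1=\sum_{h\in G/\vp^mG}u_{\psi h}e_mu_{\psi h}^*$.
Conjugation by $s$ gives $e_1=\sum_hu_{\vp h}e_{m+1}u_{\vp h}^*$, and on
summing the translates of $e_1$ we find that $e_{m+1}$ is a tile for
$\vp^{m+1}G$. By symmetry, $f_n$ is a tile for $\psi^nG$. Finally, multiply
the partitions of unity given by $e_m$ and $f_n$, and use (\ref{crt}).
\end{proof}

For $k\geq0$ write $s^{(k)}=s^k$ and $s^{(-k)}=s^{*k}$. By (\ref{shift})
and its adjoint, $s^{(k)}q_n=e_{n+k,n-k}s^{(k)}$ for $|k|\leq n$. In
particular
\begin{equation}\label{range}
s^{(k)}q_n=q_{n-|k|}\,s^{(k)}q_n .
\end{equation}

\begin{lemma}\label{word}
Let $w$ be a word of degree $k$ in $s$, $s^*$ and the $u_g$, in which at
most $n$ letters are equal to $s$ or $s^*$. Then $wq_n$ is $0$ or
$u_gs^{(k)}q_n$ for some $g\in G$.
\end{lemma}

\begin{proof}
Put $y_j=s^{(j)}q_n$. We apply the letters of $w$ to $y_0=q_n$ one at a
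time. The unitaries cause no problem, so by symmetry it is enough to
compute $su_gy_j$ for $|j|<n$. For such $j$ we have $e_1y_j=f_1y_j=y_j$ by
(\ref{range}). If $g\notin\psi G$, then $su_gy_j=sf_1u_gf_1y_j=0$. If
$g=\psi h$, then $su_gy_j=u_{\vp h}sy_j$. Finally $sy_j=y_{j+1}$: this is
clear for $j\geq0$, and for $j<0$ we have $sy_j=e_1y_{j+1}=y_{j+1}$.
\end{proof}

Writing $w=\sum_{h\in G/\theta^nG}(wu_hq_n)u_h^*$, we conclude:
\begin{equation}\label{span}
\text{a word of degree $k$ is a sum of elements }u_gs^{(k)}q_nu_h .
\end{equation}
The vector $\xi_0$ is fixed by $\pi(s)$ and $\pi(s^*)$, so Lemma \ref{core}
applies to the $q_n$. By (\ref{span}), the resulting algebra $B$ is the
fixed point algebra. We define $\omega$ as in section \ref{end}, and
(\ref{pos}) holds for the same reason as there.

\begin{lemma}\label{exc2}
Let $p_n=(e_n-e_{n+1})f_n$. Then $\|p_nxp_n-\omega(x)p_n\|\to0$ for every
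$x\in\Afp$.
\end{lemma}

\begin{proof}
It suffices to consider a word $x$, say of degree $k$. By Lemma \ref{word},
and because the $q_n$ decrease, either $xq_n=0$ for all large $n$, or there
is $g$ such that $xq_n=u_gs^{(k)}q_n$ for all large $n$. Recall that
$p_n\leq q_n$ and $\pi(q_n)\xi_0=\xi_0$. In the first case, therefore,
$\omega(x)=0$ and $xp_n=0$. In the second case
$\omega(x)=\delta_{k,0}\delta_{g,0}$ and $p_nxp_n=p_nu_gs^{(k)}p_n$.

If $g\neq0$, this vanishes by (\ref{range}) and (\ref{orth}) as soon as
$g\notin\theta^{n-|k|}G$. If $g=0$ and $k=0$, it equals $p_n$. If $g=0$ and
$k>0$, it vanishes because $s^kp_n=e_{n+k}s^kp_n$ and $p_ne_{n+k}=0$. For
$g=0$ and $k<0$, take adjoints.
\end{proof}

Choose representatives $g_1,\dots,g_d$ for $G/\psi G$ and $h_1,\dots,h_c$
for $G/\vp G$, with $g_1=h_1=0$, and put
$$t=\sum_{i=1}^du_{h_i}su_{g_i}^* .$$
Applying (\ref{orth}) to $e_1$ and $f_1$ we obtain
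\begin{equation}\label{t}
t^*t=\sum_{i=1}^du_{g_i}f_1u_{g_i}^*=1,\qquad
tt^*=\sum_{i=1}^du_{h_i}e_1u_{h_i}^*,\qquad tf_1=s .
\end{equation}
So $t$ is an isometry of degree $1$, and it is unitary if $c=d$. Its range
projection dominates the tile $e_1$ and is therefore full in $B$.

\begin{theorem}\label{main2}
The algebra $\Afp$ is simple and nuclear, and it is isomorphic to
$B\rtimes_\gamma\Nz$, where $\gamma(b)=tbt^*$. It is purely infinite if
$N(\vp)\neq N(\psi)$, and it has a unique tracial state if
$N(\vp)=N(\psi)$.
\end{theorem}

\begin{proof}
Nuclearity and the crossed product description follow from Lemma
\ref{cross}.

\emph{Simplicity.} Let $0\neq x\geq0$. After conjugating by some $u_g$ we
have $\omega(x)>0$, by (\ref{pos}). By Lemma \ref{exc2}, $p_nxp_n$ is
invertible in $p_n\Afp p_n$ for some $n$. By (\ref{refine}), $p_n$ is a sum
of $c-1\geq1$ translates of $e_{m,n}$, where $m=n+1$. Hence
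$$y^*xy=e_{m,n}\qquad\text{for some }y\in\Afp .$$
Since $e_{m,n}$ is a tile, the ideal generated by $x$ contains $1$.

\emph{Pure infiniteness.} Let $c>d$ and choose $k$ with
$c^md^{n+k}\leq c^k$. The unit is an orthogonal sum of $c^md^{n+k}$
translates of $e_{m,n+k}$, and $e_{m,n}$ is an orthogonal sum of $c^k$
translates of $e_{m+k,n}$. By (\ref{shift}), the partial isometry
$s^ke_{m,n+k}$ makes $e_{m,n+k}$ equivalent to $e_{m+k,n}$. So there is an
isometry $v$ with $vv^*\leq e_{m,n}$, and $(yv)^*x(yv)=1$. Clearly
$\Afp\neq\Cz$.

\emph{Existence of the trace.} Each $B_n$ has a tracial state. Extend these
to states on $B$; a weak* limit point $\tau$ is a tracial state on $B$. Let
$f\in G\setminus\{0\}$ and choose $m\geq n$ with $f\notin\theta^mG$. Then
$q_n$ is a sum of translates $p$ of $q_m$, and $\tau(u_fp)=\tau(pu_fp)=0$.
Consequently
\begin{equation}\label{tau}
\tau(u_gq_nu_h)=\tau(u_{g+h}q_n)=\delta_{g+h,0}\,N(\theta)^{-n}.
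\end{equation}
This used only the trace property, so $\tau$ is the only tracial state on
$B$. If $c=d$, then $\gamma$ is an automorphism and must preserve $\tau$.
Hence $\tau\circ E$ is a tracial state on $\Afp=B\rtimes_\gamma\Zz$.

\emph{Uniqueness of the trace.} Let $\sigma$ be a tracial state on $\Afp$.
Then $\sigma|_B=\tau$, so by (\ref{tau}) the $u_g$ are orthonormal for the
inner product defined by $\sigma$. Fix $k\geq1$ and $n\geq0$. By Bessel's
inequality, the function
$$F(g)=\sigma(u_gs^kq_n)$$
lies in $\ell^2G$. For $h\in\theta^nG$ we have
$u_{\vp^kh}s^kq_n=s^kq_nu_{\psi^kh}$, and so $F(g+\vp^kh)=F(g+\psi^kh)$.
Thus $F$ is constant on the cosets of $\theta^n(\vp^k-\psi^k)G$. This
subgroup is infinite. Indeed, on $G/\vp^mG$ the map $\psi$ is invertible
and $\vp$ is nilpotent, so $\vp^k-\psi^k$ is invertible, and
$(\vp^k-\psi^k)G$ has at least $c^m$ elements for every $m$. Therefore
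$F=0$. By (\ref{span}), $\sigma$ vanishes on all words of positive degree,
and hence on their adjoints. So $\sigma=\tau\circ E$.
\end{proof}

\begin{corollary}
The representation $\pi$ is faithful. Thus $\Afp$ is isomorphic to the
C*-algebra on $L^2H$ generated by $C(H)$ and the Markov operator of
$\vp/\psi$.\qed
\end{corollary}

\section{Computation of the $K$-theory}\label{Kth}

Let $\mu$ be an endomorphism of $G$ and $R$ a set of representatives for
$G/\mu G$. Decompose $\ell^2G$ along the cosets $r+\mu G$, and identify
each coset with $G$ by $r+\mu h\leftrightarrow h$. The regular
representation then becomes a homomorphism $\rho_\mu:C^*G\to M_R(C^*G)$,
namely
$$\rho_\mu(u_g)_{rr'}=\begin{cases}u_h&\text{if }g+r'=r+\mu h,\\
0&\text{if }g+r'-r\notin\mu G.\end{cases}$$
Let $b(\mu)$ be the induced endomorphism of $K_*(C^*G)=K_*(C(H))$. It is
the map so denoted in \cite{CV}, since for $\theta=\mu$ the inclusion
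$B_0\subset B_1$ of Lemma \ref{core} is $\rho_\mu$. A change of $R$
conjugates $\rho_\mu$ by a unitary in $M_R(C^*G)$ and does not affect
$b(\mu)$. Decomposing in two steps shows that $b(\mu\nu)=b(\nu)b(\mu)$.

Let $\vp$, $\psi$ and $\theta=\vp\psi$ be as in section \ref{poly}. Then
$b(\vp)$ and $b(\psi)$ commute, and their product is $b(\theta)$. So they
induce automorphisms $\tilde b(\vp)$ and $\tilde b(\psi)$ of
$$M_i=\varinjlim\big(K_i(C^*G),\,b(\theta)\big),\qquad i=0,1 .$$

\begin{theorem}\label{K2}
There is an exact sequence
$$\begin{array}{ccccc}
M_0&\xrightarrow{\ \tilde b(\psi)-\tilde b(\vp)\ }&M_0&\lori&K_0\Afp\\[3pt]
\uparrow&&&&\downarrow\\
K_1\Afp&\longleftarrow&M_1&\xleftarrow{\ \tilde b(\psi)-\tilde b(\vp)\ }&M_1
\end{array}$$
\end{theorem}

\begin{proof}
Interchanging $\vp$ and $\psi$ only changes a sign, so we may keep the
assumption $c\geq d$. Define $\kappa^{m,n}:C^*G\to B$ by
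$\kappa^{m,n}(u_g)=u_{\lambda g}e_{m,n}$, where $\lambda=\vp^m\psi^n$. Let
$\mu=\vp^i\psi^j$, with $R$ as above. By (\ref{refine}), the partial
isometries $v_r=u_{\lambda r}e_{m+i,n+j}$, $r\in R$, have orthogonal ranges
with sum $e_{m,n}$. Their common initial projection is $e_{m+i,n+j}$, and
$$\kappa^{m,n}(a)=\sum_{r,r'\in R}v_r\,
\kappa^{m+i,n+j}\big(\rho_\mu(a)_{rr'}\big)\,v_{r'}^*,$$
as one sees by taking $a=u_g$. Therefore
\begin{equation}\label{kappa}
\kappa^{m,n}_*=\kappa^{m+i,n+j}_*\circ b(\vp^i\psi^j)
\end{equation}
as maps into $K_*B_l$, for any $l\geq\max(m+i,n+j)$. By Lemma \ref{core},
$\kappa^{n,n}_*$ is an isomorphism onto $K_*B_n$. So (\ref{kappa}) with
$i=j=1$ shows that the maps $\kappa^{n,n}_*$ identify $M_*$ with $K_*B$.

From $tf_1=s$ and (\ref{shift}) we get
$\gamma\circ\kappa^{m,n+1}=\kappa^{m+1,n}$. Together with (\ref{kappa})
this gives
$$\gamma_*\kappa^{n,n}_*b(\vp)=\gamma_*\kappa^{n,n+1}_*b(\psi)b(\vp)
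=\kappa^{n+1,n}_*b(\vp)b(\psi)=\kappa^{n,n}_*b(\psi).$$
In other words $\gamma_*\tilde b(\vp)=\tilde b(\psi)$. Hence
$\tilde b(\psi)-\tilde b(\vp)=-(1-\gamma_*)\tilde b(\vp)$. Since
$\tilde b(\vp)$ is an automorphism, the assertion follows from (\ref{PV}).
\end{proof}

\begin{theorem}\label{K1}
For an exact endomorphism $\vp$ there is an exact sequence
$$\begin{array}{ccccc}
K_0C^*G&\xrightarrow{\ 1-b(\vp)\ }&K_0C^*G&\lori&K_0\Af\\[3pt]
\uparrow&&&&\downarrow\\
K_1\Af&\longleftarrow&K_1C^*G&\xleftarrow{\ 1-b(\vp)\ }&K_1C^*G
\end{array}$$
\end{theorem}

\begin{proof}
Take $\psi=\id$ in Theorem \ref{K2}. The map $b(\vp)$ acts as the identity
on the kernel and on the cokernel of $1-b(\vp)$. Since inductive limits are
exact, the canonical map $K_iC^*G\to M_i$ identifies these two groups with
the kernel and the cokernel of $1-\tilde b(\vp)$. So $M_i$ can be replaced
by $K_iC^*G$ in the sequence.
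\end{proof}

\subsection{Example}
The matrix $\rho_\mu(u_{\mu g})$ is diagonal, with all diagonal entries
equal to $u_g$. This gives the identity $b(\mu)\mu_*=N(\mu)\,\id$ of
\cite[Lemma 3.2]{CV}. Let $G=\Zz$, and let $\vp$ and $\psi$ be the
multiplications by coprime integers $p>q\geq1$. By this identity, $b(\vp)$
is multiplication by $p$ on $K_0C(\Tz)=\Zz$ and the identity on
$K_1C(\Tz)=\Zz$, and similarly for $\psi$. Thus
$\tilde b(\psi)-\tilde b(\vp)$ is multiplication by $q-p$ on
$M_0=\Zz[\frac1{pq}]$ and is zero on $M_1=\Zz$. The algebra $\Afp$ is
simple and purely infinite, and, as in \cite{CV},
$$K_0\Afp\cong\Zz/(p-q)\oplus\Zz,\qquad K_1\Afp\cong\Zz .$$

\end{document}
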